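\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\hypersetup{colorlinks=true, linkcolor=blue, citecolor=blue}

\newcommand{\ZFC}{{\rm ZFC}}
\newcommand{\GCH}{{\rm GCH}}
\newcommand{\restrict}{\upharpoonright}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\Sk}{Sk}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}

\begin{document}

\title[The square bracket relation and Mahloness]{The square bracket relation at an inaccessible cardinal implies a high order of Mahloness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The relation $\kappa\to[\kappa]^2_\kappa$ says that every coloring of pairs from $\kappa$ with $\kappa$ colors omits a color on some set of size $\kappa$. It implies stationary reflection, which by a theorem of Mekler and Shelah can hold at the least $\omega$-Mahlo cardinal. We prove in $\ZFC$ that a weakly inaccessible cardinal $\kappa$ satisfying $\kappa\to[\kappa]^2_\kappa$ is $\kappa\times\omega$-Mahlo. In particular the relation fails at the least $\omega$-Mahlo cardinal, which answers a question of Shelah, and Shelah's theorem on J\'onsson algebras at inaccessible cardinals holds for colorings of pairs. The proof uses a nontrivial $C$-sequence to code finite sets of arbitrary size by pairs. We also show that under $\GCH$ the least J\'onsson cardinal either has countable cofinality or is weakly compact.
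\end{abstract}

\maketitle

\section{Introduction}

Throughout this article, ``inaccessible'' and ``Mahlo'' mean weakly inaccessible and weakly Mahlo. If $\kappa$ is Mahlo and all of its stationary subsets reflect, then $\kappa$ is $\omega$-Mahlo. Mekler and Shelah \cite{MeklerShelah} showed that no higher order follows: stationary reflection can hold at the least $\omega$-Mahlo cardinal. Cody and Sakai \cite{CodySakai} found the same behavior one level up, by forcing the reflection of weakly compact sets at the least $\omega$-weakly compact cardinal. This raises the problem of finding the compactness principles which do push the order of a cardinal past $\omega$.

The classical test case is the square bracket relation. We write $\kappa\nrightarrow[\kappa]^2_\kappa$ if there is a coloring $c:[\kappa]^2\to\kappa$ such that $c``[X]^2=\kappa$ for every $X\in[\kappa]^\kappa$, and $\kappa\to[\kappa]^2_\kappa$ otherwise. Todor\v{c}evi\'c \cite{Todorcevic87} proved that $\kappa\nrightarrow[\kappa]^2_\kappa$ whenever the regular cardinal $\kappa$ has a non-reflecting stationary subset. Shelah \cite[Chapter III]{Shelah:g} proved coloring theorems for inaccessible cardinals having a stationary subset which reflects at no inaccessible. Rinot \cite{Rinot} obtained strong colorings from $\square(\kappa)$. By the theorem of Mekler and Shelah, arguments from non-reflection cannot reach the least $\omega$-Mahlo cardinal in $\ZFC$. Shelah \cite[Section 8]{Shelah:666} singled out this cardinal as a minimal open case of the coloring problem.

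Much more is known if one may color finite sets of all sizes. A cardinal $\kappa$ is \emph{J\'onsson} if for every $F:[\kappa]^{<\omega}\to\kappa$ there is an $X\in[\kappa]^\kappa$ with $F``[X]^{<\omega}\neq\kappa$. Shelah \cite{Shelah:g,Shelah:413} proved that an inaccessible J\'onsson cardinal $\kappa$ is $\kappa\times\omega$-Mahlo; see Ahmed's survey \cite{Ahmed}. Our main result is that the same bound holds for pairs.

\begin{theorem}\label{theorem_main}
Suppose $\kappa$ is inaccessible and not $\kappa\times\omega$-Mahlo. Then $\kappa\nrightarrow[\kappa]^2_\kappa$.
\end{theorem}

No assumption on cardinal arithmetic is made. The theorem applies to the least $\omega$-Mahlo cardinal and to the least $\kappa$ which is $\kappa$-Mahlo, in either the weak or the strong sense.

The proof has two parts. To describe them, suppose $D\subseteq\kappa$ is club and $\delta<\kappa$. We call $W\subseteq\kappa$ \emph{$D$-dense below $\delta$} if for every $\varepsilon\in D\cap\delta$ some element of $W$ lies strictly between $\varepsilon$ and the next element of $D$. The first part codes all finite subsets of such a set by pairs.

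\begin{theorem}\label{theorem_coding}
Suppose the regular uncountable cardinal $\kappa$ carries a nontrivial $C$-sequence. Then there is a map $t:[\kappa]^2\to[\kappa]^{<\omega}$ with the following property. For every $X\in[\kappa]^\kappa$ there is a club $D\subseteq\kappa$ such that for every $\delta<\kappa$ there is a set $W$ which is $D$-dense below $\delta$ and satisfies $[W]^{<\omega}\subseteq t``[X]^2$.
\end{theorem}

The closest earlier result is Todor\v{c}evi\'c's derivation of $\kappa\nrightarrow[\kappa]^2_\omega$ from a nontrivial $C$-sequence, by counting the oscillations between two of its clubs; see \cite[Chapter 8]{Todorcevic:Walks} and also \cite{LambieHansonRinot}. We use his method, but we let one of the two clubs point at prescribed ordinals on the walks from the other, and we use the oscillation number only as an instruction for reading them off. Maps which transform pairs into other configurations were studied systematically by Rinot and Zhang \cite{RinotZhang}.

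The set $W$ in Theorem \ref{theorem_coding} depends on $\delta$, so composing $t$ with a J\'onsson algebra is not enough. We need to refute the following weaker property.

\begin{definition}
A regular uncountable cardinal $\kappa$ is \emph{locally J\'onsson} if for every $F:[\kappa]^{<\omega}\to\kappa$ there are $\nu<\kappa$ and a club $D\subseteq\kappa$ such that for every $\delta<\kappa$ there is a set $W$ which is $D$-dense below $\delta$ and satisfies $\nu\notin F``[W]^{<\omega}$.
\end{definition}

A regular J\'onsson cardinal is locally J\'onsson: use a single unbounded $W$, and let $D$ be its set of limit points. So the second part of the proof strengthens Shelah's theorem.

\begin{theorem}\label{theorem_local}
If $\kappa$ is inaccessible and locally J\'onsson, then $\kappa$ is $\kappa\times\omega$-Mahlo.
\end{theorem}

As in Shelah's work, the bound arises from comparing the reflection rank of the singular ordinals with that of the inaccessibles. Our proof does not rely on his theorem. Its main tool is a long sequence of elementary submodels, arranged so that certain ordinals can be captured by only finitely many of them.

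Sequences of this kind have a second application. The question whether a strongly inaccessible J\'onsson cardinal has to be weakly compact is raised, for example, in \cite{BenhamouZhang}. Under $\GCH$ we answer it for the least J\'onsson cardinal.

\begin{theorem}\label{theorem_gch}
Suppose $\kappa$ is a strongly inaccessible J\'onsson cardinal, the J\'onsson cardinals below $\kappa$ form a nonstationary set, and $2^\gamma=\gamma^+$ for every strongly inaccessible $\gamma<\kappa$. Then $\kappa$ is weakly compact. In particular, under $\GCH$ the least J\'onsson cardinal either has cofinality $\omega$ or is weakly compact.
\end{theorem}

\section{Preliminaries}

We fix a regular uncountable cardinal $\kappa$. For $A\subseteq\kappa$, let $\acc(A)$ be the set of nonzero $\varepsilon<\kappa$ with $\sup(A\cap\varepsilon)=\varepsilon$. The proof of Theorem \ref{theorem_main} quotes two classical results.
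\begin{itemize}
\item The successor of a regular cardinal is not J\'onsson (Tryba \cite{Tryba} and Woodin; this also follows from \cite{Todorcevic87}).
\item If $\kappa$ carries a proper $\kappa$-complete $\kappa$-saturated ideal containing all singletons, then $\kappa$ is Mahlo (Solovay \cite{Solovay}; see \cite[Section 16]{Kanamori}).
\end{itemize}

\subsection{Orders of Mahloness}\label{section_orders}

We write the order $\gamma\cdot n+j$ of a cardinal $\gamma$ as the pair $(n,j)$, and we compare such pairs lexicographically.

\begin{definition}
Suppose $n<\omega$. A cardinal $\gamma$ is \emph{$(n,j)$-Mahlo} if $\gamma$ is inaccessible, $j<\gamma$, and for every $(m,k)<(n,j)$ with $k<\gamma$ the $(m,k)$-Mahlo cardinals are stationary in $\gamma$. It is \emph{$\gamma\times\omega$-Mahlo} if it is $(n,0)$-Mahlo for all $n<\omega$.
\end{definition}

Suppose $\gamma$ is inaccessible and not $\gamma\times\omega$-Mahlo. Let $r(\gamma)$ be the least $r\in\omega\times\gamma$ such that the $r$-Mahlo cardinals are nonstationary in $\gamma$. Thus for $r\in\omega\times\gamma$, the cardinal $\gamma$ is $r$-Mahlo exactly when $r\leq r(\gamma)$. We can therefore choose a club $B_\gamma\subseteq\gamma$, consisting of uncountable limit cardinals above the second coordinate of $r(\gamma)$, such that
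\[\text{$r(\gamma')$ is defined and $r(\gamma')<r(\gamma)$ for every regular $\gamma'\in B_\gamma$.}\]

\subsection{Walks along a nontrivial $C$-sequence}

A \emph{$C$-sequence} is a sequence $\<C_\gamma:0<\gamma<\kappa\>$ in which $C_\gamma$ is club in $\gamma$ for limit $\gamma$ and $C_{\gamma+1}=\{0,\gamma\}$. We always assume $0\in C_\gamma$. The sequence is \emph{nontrivial} if for every club $E\subseteq\kappa$ there is an $\varepsilon<\kappa$ such that no $C_\gamma$ contains $E\cap\varepsilon$. The next two lemmas are standard.

\begin{lemma}\label{lemma_nontrivial}
Given a nontrivial $C$-sequence and a club $E\subseteq\kappa$, there is a club $E'\subseteq E$ such that $(E\cap\varepsilon)\setminus C_\gamma$ is unbounded in $\varepsilon$ for all $\varepsilon\in E'$ and all $\gamma$.
\end{lemma}

\begin{proof}
For each $\zeta<\kappa$ apply the definition to $E\setminus\zeta$, obtaining an ordinal $\varepsilon_\zeta$. Let $E'$ consist of the points of $\acc(E)$ closed under $\zeta\mapsto\varepsilon_\zeta$.
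\end{proof}

\begin{lemma}\label{lemma_existence}
If $\kappa$ is inaccessible and not $\kappa\times\omega$-Mahlo, then it carries a nontrivial $C$-sequence.
\end{lemma}

\begin{proof}
For limit $\gamma$ we specify $C_\gamma\setminus\{0\}$. If $\gamma\notin B_\kappa$, take a final segment of $\gamma$ disjoint from $B_\kappa$. If $\gamma\in B_\kappa$ is singular, take a club of order type $\cf(\gamma)$ lying above $\cf(\gamma)$. If $\gamma\in B_\kappa$ is regular, take $B_\gamma$.

Let $E\subseteq B_\kappa$ be club and let $\varepsilon_0=\min E$. Choose $\varepsilon<\kappa$ so large that $|E\cap\varepsilon|>\varepsilon_0$ and $E\cap\varepsilon$ contains an $r$-Mahlo cardinal for every $r\in\omega\times\varepsilon_0$ with $r<r(\kappa)$. Suppose $E\cap\varepsilon\subseteq C_\gamma$. Then $\gamma\in B_\kappa$. If $\gamma$ is singular then $\cf(\gamma)<\varepsilon_0$, so $C_\gamma$ is too small. If $\gamma$ is regular then $r(\gamma)\in\omega\times\varepsilon_0$ and $r(\gamma)<r(\kappa)$, so $B_\gamma$ contains an $r(\gamma)$-Mahlo cardinal. Both cases are impossible.
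\end{proof}

For $\xi\leq\beta<\kappa$, the \emph{walk from $\beta$ to $\xi$} is given by $\Tr_0(\xi,\beta)=\beta$ and
\[\Tr_{i+1}(\xi,\beta)=\min(C_{\Tr_i(\xi,\beta)}\setminus\xi)\quad\text{as long as }\Tr_i(\xi,\beta)>\xi.\]
Suppose $\varepsilon<\beta$ is a limit ordinal. Since the walk to $\varepsilon$ ends at $\varepsilon$, there is a least $k$ such that $C_{\Tr_k(\varepsilon,\beta)}\cap\varepsilon$ is unbounded in $\varepsilon$. We call $\Tr_k(\varepsilon,\beta)$ the \emph{anchor} of the walk. The ordinals $\lambda_i=\max(C_{\Tr_i(\varepsilon,\beta)}\cap\varepsilon)$, for $i<k$, are its \emph{thresholds}. Induction on $i\leq k$ shows that
\begin{equation}\label{equation_walk}
\Tr_i(\xi,\beta)=\Tr_i(\varepsilon,\beta)\quad\text{whenever }\lambda_0,\ldots,\lambda_{i-1}<\xi\leq\varepsilon.
\end{equation}

\subsection{Elementary submodels}

Fix a sufficiently large regular $\theta$ and a well-ordering $\lhd$ of $H_\theta$. By a \emph{model} we mean an elementary submodel of $(H_\theta,\in,\lhd,\kappa)$ of size at most $\kappa$. Note that models, and $\kappa$-sequences of models, are elements of $H_\theta$. We write $\Sk(A)$ for the Skolem hull of $A$ in this structure. The clubs $B_\gamma$ are chosen to be $\lhd$-least, so that $B_\gamma\in\Sk(\{\gamma\})$. For a model $M$ and $\mu,\varepsilon<\kappa$, let $M(\mu)=\Sk(M\cup\mu)$, and let $\pi_M(\varepsilon)$ be the least ordinal in $M\setminus\varepsilon$.

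\begin{lemma}\label{lemma_models}
Suppose $M$ is a model, $\varepsilon\in\acc(M\cap\kappa)$ and $\beta=\pi_M(\varepsilon)$.
\begin{enumerate}
\item If $C\in M$ is unbounded in $\beta$, then $C\cap\varepsilon$ is unbounded in $\varepsilon$. Hence $\cf(\beta)\geq\cf(\varepsilon)$.
\item If $C\in M$ and $\varepsilon\in\acc(C)$, then $\sup(C\cap\beta)=\beta$.
\item If $\beta$ is singular, then $\cf(\beta)<\varepsilon$ and $\varepsilon\in\Sk(\{\beta\}\cup\cf(\beta))$.
\item Suppose $\varepsilon$ is an uncountable limit cardinal, $\varepsilon\not\subseteq M$ and $\mu<\varepsilon$. Then $\varepsilon\not\subseteq M(\mu)$. If in addition $|M\cap\varepsilon|=\varepsilon$ and $\varepsilon\in M(\mu)$, then $\varepsilon$ is J\'onsson.
\end{enumerate}
\end{lemma}

\begin{proof}
Items (1) and (2) follow from elementarity and $M\cap\beta\subseteq\varepsilon$. For (3), we have $\cf(\beta)\in M\cap\beta$. By (1), either $\varepsilon=\beta$ or $\varepsilon$ lies in the $\lhd$-least club of $\beta$ of order type $\cf(\beta)$.

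For (4), choose an infinite cardinal $\tau\in M\cap\varepsilon$ with $\tau>\mu$ and $\tau\not\subseteq M$, and let $\lambda=\tau^{++}$. Since $M$ contains a witness that $\lambda$ is not J\'onsson, $M\cap\lambda$ is bounded in $\lambda$. Each function in $M$ from $\tau^{<\omega}$ to $\lambda$ has a bound in $M\cap\lambda$, so $M(\mu)\cap\lambda$ is also bounded. Under the additional assumptions, a witness that $\varepsilon$ is not J\'onsson could be found in $M(\mu)$, and it would give $\varepsilon\subseteq M(\mu)$.
\end{proof}

\section{Coding finite sets by pairs}

\begin{proof}[Proof of Theorem \ref{theorem_coding}]
Fix a nontrivial $C$-sequence. Let $\<s_n:n<\omega\>$ list all finite sequences of natural numbers, each infinitely often. Given $x<x'<\kappa$, we compute $t(x,x')$ in three steps. If any object mentioned below fails to exist, we put $t(x,x')=\emptyset$.
\begin{enumerate}
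\item[(a)] For those $i$ with $\Tr_i(x,x')>x$, let
\[x'_i=\Tr_i(x,x'),\quad \eta_i=\sup(C_{x'_i}\cap x),\quad x_i=\Tr_i(\max\{\eta_0,\ldots,\eta_i\}+1,x).\]
Take the least $i$ with $\eta_i\notin C_{x_i}$, and put $\gamma=x_i$ and $\gamma'=x'_i$.
\item[(b)] Let $y_0=\max(C_\gamma\cap C_{\gamma'})$ and $Z=C_{\gamma'}\cap(y_0,\gamma)$. Let $n<\omega$ be the size of $\{\Tr_1(\xi,\gamma):\xi\in Z\}$, and write $s_n=\<m_1,\ldots,m_l\>$.
\item[(c)] For $j=1,\ldots,l$, let $y_j=\Tr_{m_j}(\min(Z\setminus y_{j-1}),\gamma)$. Finally, put $t(x,x')=\{y_1,\ldots,y_l\}$.
\end{enumerate}

Let $X\in[\kappa]^\kappa$. For each limit $\delta<\kappa$ choose $x^\delta\in X$ above $\delta$. Let $\gamma^\delta$ be the anchor of the walk from $x^\delta$ to $\delta$, and let $c_\delta=C_{\gamma^\delta}\cap\delta$, which is club in $\delta$. By Fodor's lemma there is a stationary set $S$ on which the sequence of thresholds $\<\lambda_i:i<k\>$ of this walk is constant.

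For $A\subseteq S$ and $\xi<\zeta<\kappa$, let
\[A(\xi,\zeta)=\{\delta\in A:\delta>\zeta,\ \xi\in c_\delta\text{ and }c_\delta\cap(\xi,\zeta)=\emptyset\}.\]
We say that $A$ \emph{pauses at $\xi$} if $A(\xi,\zeta)$ is stationary for all $\zeta\in(\xi,\kappa)$.

\begin{lemma}\label{lemma_pause}
Suppose $A\subseteq S$ is stationary. There is a club $E_A$ such that $A$ pauses at $\max(c_\delta\cap\varepsilon)$ whenever $\delta\in A\cap E_A$ and $\varepsilon\in(E_A\cap\delta)\setminus c_\delta$. Moreover, $A$ pauses at unboundedly many $\xi<\kappa$.
\end{lemma}

\begin{proof}
For each $\xi$ at which $A$ does not pause, fix $\zeta_\xi>\xi$ and a club disjoint from $A(\xi,\zeta_\xi)$. Let $E_A$ consist of the limit ordinals which are closed under $\xi\mapsto\zeta_\xi$ and lie in the diagonal intersection of these clubs. Take $\delta$ and $\varepsilon$ as in the statement, and let $\xi=\max(c_\delta\cap\varepsilon)$. If $A$ did not pause at $\xi$, we would have $\zeta_\xi<\varepsilon$ and so $\delta\in A(\xi,\zeta_\xi)$, contrary to $\delta\in E_A$.

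Now let $E_A'$ be given by Lemma \ref{lemma_nontrivial}. For each $\delta\in A\cap E_A'$, the first part shows that $A$ pauses at cofinally many $\xi<\delta$.
\end{proof}

A \emph{window} for a club $E$ is an interval $[\zeta,\varepsilon)$ with $\zeta<\varepsilon\in E$.

\begin{lemma}\label{lemma_windows}
There is a club $E\subseteq E_S$ with the following property. Suppose $S$ pauses at $\xi_0$, and $\xi_0<I_1<\cdots<I_p<x<\kappa$, where each $I_j$ is a window for $E$. Then there is $\delta'\in S$ above $x$ such that $\xi_0\in c_{\delta'}$, the set $c_{\delta'}$ meets every $I_j$, and
\[c_{\delta'}\cap(\xi_0,x]\subseteq I_1\cup\cdots\cup I_p.\]
\end{lemma}

\begin{proof}
Start with $A_0=S$ and an ordinal $\xi_0$ at which $S$ pauses. Given $\zeta_j>\xi_{j-1}$, let $A_j=A_{j-1}(\xi_{j-1},\zeta_j)$. This set is stationary, so there is a least $\xi_j\geq\zeta_j$ at which it pauses. In this way $\xi_j$ is a function of $\xi_0,\zeta_1,\ldots,\zeta_j$. Let $E$ consist of the points of $E_S$ closed under all these functions.

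Given $I_j=[\zeta_j,\varepsilon_j)$ and $x$, run the recursion with $\zeta_{p+1}=x+1$. Then $\xi_j\in I_j$ for $1\leq j\leq p$, and any $\delta'\in A_{p+1}$ is as required.
\end{proof}

Fix such an $E$, with $\min E$ above all the $\lambda_i$, and let $D=E'$ be given by Lemma \ref{lemma_nontrivial}. It suffices to find $W$ when $\delta\in S\cap\acc(D)$. Fix such a $\delta$, and write $x=x^\delta$ and $\gamma=\gamma^\delta$. Some element of $E$ below $\min D$ is not in $C_\gamma$. So by Lemma \ref{lemma_pause}, $S$ pauses at some $\xi_0\in c_\delta\cap\min D$.

Let $\varepsilon\in D\cap\delta$, and let $\varepsilon'<\delta$ be the next element of $D$. Let $\beta=\Tr_{m-1}(\varepsilon',\gamma)$ be the anchor of the walk from $\gamma$ to $\varepsilon'$, where $m=m(\varepsilon)\geq1$. Choose $\varepsilon^*\in(E\cap\varepsilon')\setminus C_\beta$ above $\varepsilon$ and above the thresholds of this walk. Then choose $\zeta<\varepsilon^*$ above $\varepsilon$, above these thresholds and above $\max(C_\beta\cap\varepsilon^*)$. Put
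\[I(\varepsilon)=[\zeta,\varepsilon^*)\quad\text{and}\quad w(\varepsilon)=\min(C_\beta\setminus\varepsilon^*).\]
We have $\varepsilon<I(\varepsilon)<w(\varepsilon)<\varepsilon'$, and \eqref{equation_walk} gives
\begin{equation}\label{equation_pointer}
\Tr_{m(\varepsilon)}(\xi,\gamma)=w(\varepsilon)\quad\text{for all }\xi\in I(\varepsilon).
\end{equation}
Also $I(\varepsilon)\cap C_\gamma=\emptyset$. Indeed, if $m=1$ then $\beta=\gamma$, and otherwise $\max(C_\gamma\cap\varepsilon')$ is one of the thresholds.

The set $W=\{w(\varepsilon):\varepsilon\in D\cap\delta\}$ is $D$-dense below $\delta$. Given $\varepsilon_1<\cdots<\varepsilon_l$ in $D\cap\delta$, we must realize $\{w(\varepsilon_1),\ldots,w(\varepsilon_l)\}$ as a value of $t$ on $[X]^2$.

Let $I_j=I(\varepsilon_j)$ for $1\leq j\leq l$. Each of these windows lies in a single gap of $c_\delta$, that is, between two consecutive elements of $c_\delta$. Choose $n>l$ with $s_n=\<m(\varepsilon_1),\ldots,m(\varepsilon_l)\>$. Both $c_\delta$ and $(E\cap\delta)\setminus c_\delta$ are unbounded in $\delta$. We can therefore add windows $I_{l+1}<\cdots<I_p<\delta$, above $\min D$ and all the $w(\varepsilon_j)$, each inside a new gap of $c_\delta$, until $I_1,\ldots,I_p$ occupy exactly $n$ gaps. Apply Lemma \ref{lemma_windows} to $\xi_0$, these windows and $x$. Let $\delta'$ be the result, and let $x'=x^{\delta'}$. We compute $t(x,x')$.

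In step (a), since $\lambda_0,\ldots,\lambda_{k-1}<x<\delta'$, equation \eqref{equation_walk} gives $\eta_i=\lambda_i$ for $i<k$ and $x'_k=\gamma^{\delta'}$. Thus $\eta_k=\sup(c_{\delta'}\cap x)$. This ordinal belongs to $c_{\delta'}\cap(\xi_0,x]$, and hence to $I_p$. Applying \eqref{equation_walk} to the walk from $x$ to $\delta$, we get $x_i=\Tr_i(\delta,x)$ for all $i\leq k$. So $\eta_i=\lambda_i\in C_{x_i}$ for $i<k$, whereas $x_k=\gamma$ and $\eta_k\notin C_\gamma$. Step (a) therefore returns $\gamma$ and $\gamma^{\delta'}$.

In step (b), the windows are disjoint from $C_\gamma$ and $\delta\leq\gamma\leq x$. Hence $y_0=\xi_0$, and $Z$ is contained in the union of the windows and meets each of them. The number computed is our $n$.

In step (c), induction on $j$ shows that $\min(Z\setminus y_{j-1})\in I_j$, and so $y_j=w(\varepsilon_j)$ by \eqref{equation_pointer}. This proves Theorem \ref{theorem_coding}.
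\end{proof}

\begin{corollary}\label{corollary_local}
If $\kappa$ carries a nontrivial $C$-sequence and $\kappa\to[\kappa]^2_\kappa$, then $\kappa$ is locally J\'onsson.
\end{corollary}

\begin{proof}
Given $F:[\kappa]^{<\omega}\to\kappa$, find $X\in[\kappa]^\kappa$ on which $F\circ t$ omits a color $\nu$. Apply Theorem \ref{theorem_coding} to $X$.
\end{proof}

\section{The order of Mahloness of a locally J\'onsson cardinal}

In this section $\kappa$ is inaccessible. We begin by translating the local J\'onsson property into a statement about models.

\begin{definition}
A \emph{system} is a pair $(E,\<M_\delta:\delta<\kappa\>)$ such that $E\subseteq\kappa$ is club and each $M_\delta$ is a model with
\[E\cap\delta\subseteq\acc(M_\delta\cap\kappa)\quad\text{and}\quad M_\delta\cap(\delta,\kappa)\neq\emptyset.\]
The system \emph{contains} $p$ if $p\in M_\delta$ for all $\delta$, and it \emph{omits} $\nu$ if $\nu\notin M_\delta$ for all $\delta$. It is \emph{bounded in $\sigma$} if $\sup(M_\delta\cap\sigma)<\sigma$ for all $\delta$.
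\end{definition}

We may always shrink the club of a system. We may also pass to an unbounded set of indices and re-enumerate it.

\begin{lemma}\label{lemma_systems}
Suppose $\kappa$ is locally J\'onsson.
\begin{enumerate}
\item Every $p\in H_\theta$ is contained in a system which omits some $\nu<\kappa$.
\item There is a regular uncountable $\sigma<\kappa$ such that every $p\in H_\theta$ is contained in a system which is bounded in $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) List the functions from some $[\kappa]^k$ to $\kappa$ which are definable from $p$ as $f_n:[\kappa]^{k_n}\to\kappa$, with $k_n\leq n$. For $s\in[\kappa]^n$, let $F(s)$ be the value of $f_n$ at the first $k_n$ elements of $s$. Then $\Sk(\{p\}\cup W)\cap\kappa\subseteq F``[W]^{<\omega}$ whenever $W$ is nonempty and has no maximum. Let $\nu$ and $D$ be given for $F$. For $\delta<\kappa$, choose $\delta'\in\acc(D)$ above $\delta$ and a set $W\subseteq\delta'$ which is $D$-dense below $\delta'$ and satisfies $\nu\notin F``[W]^{<\omega}$. Put $M_\delta=\Sk(\{p\}\cup W)$ and $E=\acc(D)$.

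(2) Suppose each regular uncountable $\sigma<\kappa$ has a counterexample $p_\sigma$. Take a system containing the function $\sigma\mapsto p_\sigma$ and omitting some $\nu$. Fix an uncountable limit cardinal $\varepsilon\in E$ above $\nu$. Each $M_\delta$ with $\delta>\varepsilon$ contains a double successor cardinal $\sigma\in(\nu,\varepsilon)$, and one $\sigma$ works for unboundedly many $\delta$. These models contain $p_\sigma$. They are bounded in $\sigma$ because $\sigma$ is not J\'onsson and they omit $\nu$. This contradicts the choice of $p_\sigma$.
\end{proof}

The next argument adapts Shelah's use of club guessing ideals in \cite[Chapter III]{Shelah:g} to systems.

\begin{lemma}\label{lemma_mahlo}
If $\kappa$ is locally J\'onsson, then $\kappa$ is Mahlo.
\end{lemma}

\begin{proof}
Suppose $Q\subseteq\kappa$ is a club of singular cardinals. For $p\in H_\theta$ and $\mu<\varepsilon\in Q$, let $K_p(\varepsilon,\mu)=\Sk(\{p,\varepsilon\}\cup\mu)\cap\varepsilon$. Call $A\subseteq\kappa$ \emph{$p$-small at $\varepsilon$} if
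\[\sup\{\cf(x):x\in A\cap K_p(\varepsilon,\mu)\}<\varepsilon\quad\text{for every }\mu<\varepsilon.\]
Let $I_p$ consist of the sets $A$ for which there are a club $E\subseteq Q$ and $\tau<\kappa$ such that $A\cap E$ is $p$-small at every $\varepsilon\in E$ with $\cf(\varepsilon)>\tau$. A union of fewer than $\cf(\varepsilon)$ sets which are $p$-small at $\varepsilon$ is again $p$-small at $\varepsilon$. Hence $I_p$ is a $\kappa$-complete ideal containing the bounded sets.

We claim that some $I_p$ is proper. Otherwise, recursively let $p_n=\<E_m:m<n\>$, and let $E_n$ and $\tau_n$ witness $\kappa\in I_{p_n}$. Put $E_\omega=\bigcap_nE_n$. Choose $\varepsilon\in E_\omega$ with $\otp(E_\omega\cap\varepsilon)=\varepsilon$ whose cofinality is uncountable and above every $\tau_n$. Closing off in $\omega$ steps, we find $\mu\in(\cf(\varepsilon),\varepsilon)$ such that for each $n$, every element of $E_n\cap K_{p_n}(\varepsilon,\mu)$ has cofinality less than $\mu$. Pick $\eta\in E_\omega\cap\varepsilon$ with $\cf(\eta)>\mu$.

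The sets $K_{p_n}(\varepsilon,\mu)$ are cofinal in $\varepsilon$ and increase with $n$. So the ordinals $x_n=\min(K_{p_n}(\varepsilon,\mu)\setminus\eta)$ are nonincreasing, and $x_n=x_{n+1}=x$ for some $n$. The ordinal $\max(E_n\cap(x+1))$ lies in $K_{p_{n+1}}(\varepsilon,\mu)$ and is at least $\eta$, so it equals $x$. Thus $x\in E_n$, and therefore $\cf(x)<\mu$. It follows that $K_{p_n}(\varepsilon,\mu)$ is cofinal in $x$, which forces $x=\eta$. But $\cf(\eta)>\mu$. This proves the claim.

Fix $p$ with $I_p$ proper. By Solovay's theorem and $\kappa$-completeness, there are pairwise disjoint sets $A_\nu\notin I_p$ for $\nu<\kappa$. Fix a countable family of finitary functions on $\kappa$ under which the closure of any $A\subseteq\kappa$ is $\Sk(\{p\}\cup A)\cap\kappa$. Take a system, with club $E\subseteq\acc(Q)$, which contains this family, $Q$ and $\<A_\nu:\nu<\kappa\>$, and which omits some $\nu$. There is an $\varepsilon\in E$ at which $A_\nu\cap E$ is not $p$-small; let $\mu$ witness this.

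Let $M=M_{\varepsilon+1}$ and $\beta=\pi_M(\varepsilon)$. By Lemma \ref{lemma_models}(2) we have $\beta\in Q$, so $\beta$ is singular. Choose a cardinal $\mu'\in M\cap\varepsilon$ above $\mu$ and $\cf(\beta)$. The set $L=\Sk(\{p,\beta\}\cup\mu')\cap\kappa$ belongs to $M$ and has size $\mu'$. By Lemma \ref{lemma_models}(3) it includes $K_p(\varepsilon,\mu)$. So there is an $x\in A_\nu\cap E\cap L\cap\varepsilon$ with $\cf(x)>\mu'$. Now $L\cap x$ is bounded in $x$ and $M\cap x$ is not, so $x=\min(L\setminus\xi)$ for some $\xi\in M$. Hence $x\in M$, and therefore $\nu\in M$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem_local}]
Let $\kappa$ be the least counterexample. By Lemma \ref{lemma_mahlo}, $r(\kappa)>(0,0)$. Let $n^*$ be the largest integer with $(n^*,0)<r(\kappa)$. Then the $(n^*,0)$-Mahlo cardinals are stationary in $\kappa$, and
\begin{equation}\label{equation_bound}
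r(\gamma)<(n^*+1,0)\quad\text{for all regular }\gamma\in B_\kappa.
\end{equation}
By the minimality of $\kappa$, no regular element of $B_\kappa$ is J\'onsson.

Fix $\sigma$ as in Lemma \ref{lemma_systems}(2). By recursion on $i<\sigma$, choose a system $(E_i,\<M^i_\delta:\delta<\kappa\>)$ which is bounded in $\sigma$, contains $p_i=\<E_j:j<i\>$, and has $E_i\subseteq B_\kappa\setminus(\sigma+1)$. Let $E^*$ be the set of limits below $\kappa$ of regular elements of $\bigcap_{i<\sigma}E_i$. Since $\kappa$ is Mahlo, $E^*$ is club. Write $\pi^i_\delta$ for $\pi_{M^i_\delta}$.

\begin{lemma}\label{lemma_finite}
Suppose $\delta<\kappa$, $\beta\in E^*\cap\delta$ and $\cf(\beta)>\omega$. Then $\pi^i_\delta(\beta)$ is regular for all but finitely many $i<\sigma$.
\end{lemma}

\begin{proof}
Suppose not. By Lemma \ref{lemma_models}(3) and $\cf(\beta)>\omega$, there are an infinite $I\subseteq\sigma$ and $\mu<\beta$ such that $\beta\in M^i_\delta(\mu)$ for all $i\in I$. Choose a regular $\eta\in\bigcap_{i<\sigma}E_i$ with $\mu<\eta<\beta$. Let $K_i=\Sk(\{p_i,\beta\}\cup\eta)$. Since $\eta>\sigma$, we have $K_i\subseteq K_j$ and $E_i\in K_j$ whenever $i<j$. The ordinals $\pi_{K_i}(\eta)\leq\beta$ are thus nonincreasing, so there are $i<j$ in $I$ for which they have the same value $x$.

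The ordinal $\max(E_i\cap(x+1))$ belongs to $K_j$ and is at least $\eta$. Hence $x\in E_i$. Moreover, $x$ is regular. For otherwise $\cf(x)\in K_i\cap x=\eta$, so $K_i\cap x$ is cofinal in $x$; then $x=\eta$, which is regular.

Finally, $x$ is definable from $p_i$, $\beta$ and finitely many ordinals below $\eta$. So $x\in M^i_\delta(\mu')$ for some $\mu'<\eta\leq x$. The set $M^i_\delta\cap x$ is unbounded in $x$ and does not include $\sigma$. By Lemma \ref{lemma_models}(4), $x$ is a regular J\'onsson cardinal in $B_\kappa$, a contradiction.
\end{proof}

Take one more system $(E,\<M_\delta:\delta<\kappa\>)$ which is bounded in $\sigma$, contains the sequence of all the previous systems, and has $E\subseteq\acc(E^*)$. Choose an $(n^*,0)$-Mahlo cardinal $\rho\in\acc(E)$. Let $M=M_{\rho+1}$, and fix $\delta\in M\cap\kappa$ above $\pi_M(\rho)$. We will pull the function $r$ back twice, first along the maps $\pi^i_\delta$ and then along $\pi_M$. The result is a rank function which is defined at singular ordinals as well.

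For $i<\sigma$ let
\[A_i=\{\beta\in E^*\cap\delta:\cf(\beta)>\sigma\text{ and $\pi^i_\delta(\beta)$ is regular}\}.\]
If $\beta\in A_i$ then $\pi^i_\delta(\beta)\in B_\kappa$ by Lemma \ref{lemma_models}(2), and we put $h_i(\beta)=r(\pi^i_\delta(\beta))$. The second coordinate of $h_i(\beta)$ lies in $M^i_\delta\cap\pi^i_\delta(\beta)$, so $h_i(\beta)\in\omega\times\beta$. For $\beta\in\bigcup_{i<\sigma}A_i$ let
\[G_\beta=\beta\cap\bigcap\{\acc(B_{\pi^i_\delta(\beta)}):i<\sigma\text{ and }\beta\in A_i\}.\]
By Lemma \ref{lemma_models}(1) and $\cf(\beta)>\sigma$, this set is club in $\beta$. If $\beta\in A_i$ and $\beta'\in A_i\cap G_\beta$, then $\pi^i_\delta(\beta')<\beta$, and so $\pi^i_\delta(\beta')\in B_{\pi^i_\delta(\beta)}$ by Lemma \ref{lemma_models}(2). Hence
\begin{equation}\label{equation_descent}
h_i(\beta')<h_i(\beta)\quad\text{whenever $\beta\in A_i$ and $\beta'\in A_i\cap G_\beta$.}
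\end{equation}
The sequence $\<(A_i,h_i):i<\sigma\>$ and the map $\beta\mapsto G_\beta$ belong to $M$.

Fix $i^*<\sigma$ above every element of $M\cap\sigma$, and let
\[A=\{\varepsilon\in E:\varepsilon\leq\rho\text{ and }\cf(\varepsilon)>\sigma\}.\]
Suppose $\varepsilon\in A$ and $\beta=\pi_M(\varepsilon)$. By Lemma \ref{lemma_models}, $\beta\in E^*\cap\delta$ and $\cf(\beta)>\sigma$. The set $\{i<\sigma:\beta\notin A_i\}$ belongs to $M$ and is finite by Lemma \ref{lemma_finite}, so it is a subset of $M$. Therefore $\beta\in A_{i^*}$, and we may define $h(\varepsilon)=h_{i^*}(\beta)$. The function $h$ has the following properties at every $\varepsilon\in A$.
\begin{enumerate}
\item[(i)] $h(\varepsilon)\in\omega\times\varepsilon$.
\item[(ii)] There is a club $G\subseteq\varepsilon$ such that $h(\varepsilon')<h(\varepsilon)$ for all $\varepsilon'\in A\cap G$.
\end{enumerate}
For (i), consider the supremum of the second coordinates of $h_i(\beta)$ over all $i$ with $\beta\in A_i$. It belongs to $M$ and is less than $\beta$, so it is less than $\varepsilon$. For (ii), take $G=\acc(G_\beta)\cap\varepsilon$, which is club in $\varepsilon$ by Lemma \ref{lemma_models}(1). If $\varepsilon'\in A\cap G$ then $\pi_M(\varepsilon')\in G_\beta$ by Lemma \ref{lemma_models}(2), and \eqref{equation_descent} applies with $i=i^*$.

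We now bound $h$ from below on $A\cap\acc(E)$. First, if $\cf(\varepsilon)\geq\sigma^{+(j+1)}$ then $h(\varepsilon)\geq(0,j)$. This follows from (ii) by induction on $j$, because for each $k<j$ the club $G\cap\acc(E)$ has a point of cofinality $\sigma^{+(k+1)}$. Together with (i), this shows that $h(\varepsilon)\geq(1,0)$ when $\varepsilon$ is inaccessible.

Second, if $\varepsilon$ is $(n,j)$-Mahlo then $h(\varepsilon)\geq(n+1,j)$. We argue by induction on $\varepsilon$. If the inequality fails, then $h(\varepsilon)=(m+1,k)$ for some $(m,k)<(n,j)$, and $k<\varepsilon$ by (i). So there is an $(m,k)$-Mahlo cardinal $\varepsilon'\in G\cap\acc(E)$. The induction hypothesis gives $h(\varepsilon')\geq h(\varepsilon)$, contrary to (ii).

In particular $h(\rho)\geq(n^*+1,0)$. This contradicts \eqref{equation_bound}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem_main}]
By Lemma \ref{lemma_existence}, $\kappa$ carries a nontrivial $C$-sequence. By Theorem \ref{theorem_local}, it is not locally J\'onsson. So $\kappa\nrightarrow[\kappa]^2_\kappa$ by Corollary \ref{corollary_local}.
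\end{proof}

In the absence of $0^\sharp$, the restriction on the order of $\kappa$ can be dropped.

\begin{corollary}
If $0^\sharp$ does not exist, then $\kappa\nrightarrow[\kappa]^2_\kappa$ for every inaccessible $\kappa$ carrying a nontrivial $C$-sequence.
\end{corollary}

\begin{proof}
Otherwise Corollary \ref{corollary_local} and Lemma \ref{lemma_systems}(1) give a model $M$ and an ordinal $\nu\notin M$ with $\nu<|M\cap\kappa|$. The inverse of the collapse of $M\cap L_\theta$ is an elementary embedding of some $L_\alpha$ into $L_\theta$ with critical point less than $|\alpha|$. The existence of such an embedding implies that $0^\sharp$ exists \cite[Chapter 18]{Jech}.
\end{proof}

\section{Weak compactness of the least J\'onsson cardinal}

\begin{proof}[Proof of Theorem \ref{theorem_gch}]
The least J\'onsson cardinal is either inaccessible or of cofinality $\omega$ (see \cite[Section 8]{Kanamori}). So the second assertion follows from the first.

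Let $\kappa$ be as in the first assertion, and fix a club $Q\subseteq\kappa$ of uncountable strong limit cardinals which are not J\'onsson. Call a model $M$ \emph{large} if $Q\in M$, $\omega_2\subseteq M$, $|M\cap\kappa|=\kappa$ and $\kappa\not\subseteq M$. Since $\kappa$ is J\'onsson, every $p\in H_\theta$ belongs to a large model; the requirement $\omega_2\subseteq M$ is met by Lemma \ref{lemma_models}(4). For large $M$, the set
\[E(M)=\{\varepsilon\in Q:\otp(M\cap\varepsilon)=\varepsilon\text{ and }\varepsilon\not\subseteq M\}\]
is club. If $\varepsilon\in E(M)$ then, by Lemma \ref{lemma_models}(4), $\varepsilon\notin M(\mu)$ for all $\mu<\varepsilon$. By Lemma \ref{lemma_models}(2) and (3), it follows that $\pi_M(\varepsilon)$ is a strongly inaccessible cardinal above $\varepsilon$.

A \emph{chain} is a sequence $\<M_\xi:\xi<\omega_2\>$ of large models such that $E(M_\zeta)\in M_\xi$ whenever $\zeta<\xi$. By recursion, we can build a chain all of whose models contain any given parameter.

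\begin{lemma}\label{lemma_chain}
Suppose $\<M_\xi:\xi<\omega_2\>$ is a chain and $\min\bigcap_\xi E(M_\xi)\leq\beta<\kappa$. Then $\beta\in M_\xi$ for only finitely many $\xi$.
\end{lemma}

\begin{proof}
Suppose $\beta\in M_{\xi_n}$ for $\xi_0<\xi_1<\cdots$. Let $\varepsilon$ be the largest element of $\bigcap_nE(M_{\xi_n})$ which is at most $\beta$, and let $\varepsilon_n=\pi_{M_{\xi_n}}(\varepsilon)$. Then $\varepsilon<\varepsilon_n\leq\beta$. For $m<n$, the club $E(M_{\xi_m})$ belongs to $M_{\xi_n}$, so it is unbounded in $\varepsilon$ and contains $\varepsilon_n$. In particular $M_{\xi_m}$ is cofinal in $\varepsilon_n$, whence $\varepsilon_m<\varepsilon_n$. Thus $\sup_n\varepsilon_n$ belongs to $\bigcap_nE(M_{\xi_n})$, contradicting the choice of $\varepsilon$.
\end{proof}

Let $T\subseteq{}^{<\kappa}2$ be a downward closed tree of height $\kappa$. We must find a cofinal branch through $T$. Take a large model $M$ containing $T$. Let $N$ be its transitive collapse, and let $\bar T$ be the image of $T$. The inverse of the collapse maps a cofinal branch of $\bar T$ onto a cofinal linearly ordered subset of $T$, so it suffices to find a cofinal branch of $\bar T$. For $\varepsilon\in E(M)$ the collapse sends $\pi_M(\varepsilon)$ to $\varepsilon$. Hence $N$ believes that $\varepsilon$ is regular and that $2^\varepsilon=\varepsilon^+$.

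Take a chain $\<M_\xi:\xi<\omega_2\>$ whose models contain $\bar T$ and $E(M)$, and let $E=E(M)\cap\bigcap_\xi E(M_\xi)$. For $\delta\in E$ and $\xi<\omega_2$, choose a node of $\bar T\cap M_\xi$ of height greater than $\delta$, and let $u_\xi(\delta)$ be its restriction to $\delta$.

Fix $\delta\in E$. In $N$, enumerate level $\delta$ of $\bar T$ in order type at most $(\delta^+)^N$. Any function from $\omega_2$ into a limit ordinal is bounded on a set of size $\omega_1$. So for $\omega_1$ many $\xi$, the nodes $u_\xi(\delta)$ lie in a single set of $N$ whose size in $N$ is at most $\delta$. Enumerate that set in $N$ in order type at most $\delta$, and repeat the argument with $\omega_1$ and $\omega$. We obtain a countably infinite $I_\delta\subseteq\omega_2$, an infinite $\mu_\delta<\delta$ and a set of nodes $U_\delta\in N$ such that
\[|U_\delta|^N\leq\mu_\delta\quad\text{and}\quad u_\xi(\delta)\in U_\delta\text{ for all }\xi\in I_\delta.\]
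On a stationary set $S\subseteq E$, the values $I_\delta=I$ and $\mu_\delta=\mu$ are constant. Fix $\varepsilon_0\in E$ above $\mu$. As $\kappa$ is a strong limit, we may shrink $S$ so that $\min S>\varepsilon_0$ and $\<u_\xi(\delta)\restrict\varepsilon_0:\xi\in I\>$ is the same for all $\delta\in S$.

We claim that for $\gamma<\delta$ in $S$, the set
\[d(\gamma,\delta)=\{\xi\in I:u_\xi(\gamma)\not\subseteq u_\xi(\delta)\}\]
is finite. For $\xi\in d(\gamma,\delta)$, let $\Delta_\xi\geq\varepsilon_0$ be the first place where these two nodes differ. Both nodes have extensions in $M_\xi$, so $\Delta_\xi\in M_\xi$. Hence also $\max(E(M)\cap(\Delta_\xi+1))\in M_\xi\setminus\varepsilon_0$. If $d(\gamma,\delta)$ is infinite, then by Lemma \ref{lemma_chain} these maxima take infinitely many values. So the ordinals $\Delta_\xi$ accumulate at some $\varepsilon\in E(M)$ above $\mu$. But they all belong to the set of first differences between a node of $U_\gamma$ and a node of $U_\delta$. That set lies in $N$ and has size at most $\mu$ there. This contradicts the regularity of $\varepsilon$ in $N$, and the claim follows.

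Now take a second chain $\<M'_\zeta:\zeta<\omega_2\>$ whose models contain $S$ and the array $\<u_\xi(\delta):\xi\in I,\delta\in S\>$. Let $\varepsilon_1=\min\bigcap_\zeta E(M'_\zeta)$. For $\delta\in S$ and $\zeta<\omega_2$, choose $\beta_\zeta(\delta)\in S\cap M'_\zeta$ above $\delta$. By the claim, each $\delta\in S$ has some $\xi\in I$ and some countably infinite $J\subseteq\omega_2$ such that
\[u_\xi(\delta)\subseteq u_\xi(\beta_\zeta(\delta))\quad\text{for all }\zeta\in J.\]
Find an unbounded $S'\subseteq S\setminus\varepsilon_1$ on which $\xi$, $J$ and $u_\xi(\delta)\restrict\varepsilon_1$ are constant. Suppose $\gamma<\delta$ are in $S'$ and $u_\xi(\gamma)\not\subseteq u_\xi(\delta)$. The first difference of these nodes is at least $\varepsilon_1$. For every $\zeta\in J$ it is also the first difference of $u_\xi(\beta_\zeta(\gamma))$ and $u_\xi(\beta_\zeta(\delta))$, so it belongs to $M'_\zeta$. This contradicts Lemma \ref{lemma_chain}. Therefore $\{u_\xi(\delta):\delta\in S'\}$ generates a cofinal branch of $\bar T$.
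\end{proof}

\section{Questions}

Theorem \ref{theorem_coding} gives a separate set $W$ for each $\delta$. We do not know whether these sets can be replaced by one unbounded set.

\begin{question}
Suppose $\kappa$ is inaccessible, carries a nontrivial $C$-sequence and satisfies $\kappa\to[\kappa]^2_\kappa$. Must $\kappa$ be J\'onsson?
\end{question}

The proof of Theorem \ref{theorem_gch} uses models which are unbounded in $\kappa$, and it does not seem to work with systems.

\begin{question}
Does Theorem \ref{theorem_gch} hold if $\kappa$ is only assumed to be locally J\'onsson?
\end{question}

Many applications of colorings need Shelah's principle $\mathrm{Pr}_1(\kappa,\kappa,\kappa,\omega)$. It asks for a coloring such that, given $\kappa$ pairwise disjoint finite sets and any color, there are two of these sets $a<b$ with all of $a\times b$ in that color.

\begin{question}
Does $\mathrm{Pr}_1(\kappa,\kappa,\kappa,\omega)$ hold at every inaccessible $\kappa$ which is not $\kappa\times\omega$-Mahlo?
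\end{question}

\end{document}
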